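\documentclass[aps,prl,amsmath,amssymb,twocolumn]{revtex4}

\begin{document}

\title{Catching Microwave Photons Faster than the Coupler Allows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A passive resonator with coupling rate $\kappa$ catches a pulse of length $T$ with an error of at least $e^{-\kappa T}$. We show theoretically that a parametric pump and a damped idler mode lower this error to $e^{-\kappa T-N}$ without adding noise, where $N$ is the mean number of photons that the receiver itself emits. No receiver free of dark counts does better, whatever nonlinearity, entanglement, or feedback it uses. Allowing dark counts improves the entanglement infidelity by at most a constant factor. For a naturally decaying photon, where passive receivers stop at 73.6\%, fewer than four emitted photons suffice for 99.4\% absorption and fewer than eight for 99.99\%.
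\end{abstract}

\maketitle

Quantum networks use traveling photons to carry states between stationary memories \cite{Kimble,Cirac}. Superconducting circuits now make such transfers on demand \cite{Kurpiers,Axline}, recently in several temporal modes and over 30\,m \cite{Hernandez}. Each link ends in a receiver, whose error enters every transfer and whose speed limits the rate of the link.

Wenner \textit{et al.}\ caught a rising exponential pulse with a measured absorption efficiency of 99.4\% and a receiver efficiency of 97.4\% \cite{Wenner}. The ideal error of their protocol is $e^{-\kappa T}$, so it needs a specially shaped pulse more than five coupling times long. A time-dependent coupler can catch other shapes, but perfect capture then needs unbounded coupling \cite{Korotkov,Nurdin}, and a bounded coupler reflects the start of the pulse \cite{Sete,Chatterjee}. Adding passive resonators runs into the Bode--Fano limit \cite{Fano,Churilov}. Squeezing offers a way around, since it can strengthen couplings \cite{Qin,Leroux}. The best noiseless result that we know of is the squeeze--couple--unsqueeze transducer of Shi and Zhuang \cite{Shi}. Applied to photon capture, it gives an error $e^{-\kappa T}/(1+N)$ while leaking $N$ photons into the line.

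Here we construct a receiver whose error is $e^{-\kappa T-N}$, exponentially smaller in $N$, and prove that this is optimal. The proof covers arbitrary quantum receivers and extends the Bode--Fano limit to them. The work is theoretical: it reports no experiment or simulation, and every number that is not cited is evaluated from a formula derived in the Supplement.

We consider a line that meets the receiver once, through a resonator mode $a$ with coupling rate at most $\kappa$ and intrinsic loss rate $\kappa_i$. The reflected field does not return. Behind $a$ there may be anything, including qubits, pumps, baths, measurements, and feedback. We write $K=\kappa+\kappa_i$ and $\rho=\kappa/K$. With no signal present, the resonator holds $n(t)$ photons on average and loses $N$ of them through the coupler and the intrinsic loss during the window $[0,T]$. A passive receiver has $N=0$. We write the probability of catching a photon as $\eta=\rho(1-\epsilon)$, so that $\epsilon$ is the absorption error and $\eta$ the receiver efficiency.

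Suppose that the receiver has no dark counts, meaning that vacuum input never excites its memory. Then the errors for any $M$ orthonormal pulses in the window obey
\begin{equation}
\epsilon_1\epsilon_2\cdots\epsilon_M\geq e^{-KT-N}.
\label{EqMain}
\end{equation}
For $M=1$ and $N=\kappa_i=0$, this shows that the time-reversed protocol is the best passive one. It also shows that each emitted photon can lower the error by at most a factor of $e$.

The physical origin of Eq.\,(\ref{EqMain}) is bosonic enhancement. A resonator holding $n$ photons accepts one more at a rate proportional to $n+1$, so it can at best imitate a passive resonator of linewidth $K(n+1)$. The difficulty is that those $n$ photons leak out at random, which would ordinarily scramble the stored state.

To avoid this, we entangle the extra photons with an idler mode $b$ using a pump $H=iG(t)(ab-a^\dagger b^\dagger)$, with $\hbar=1$. The state is stored in the first of the two modes
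\begin{equation}
\alpha=a\cosh r+b^\dagger\sinh r,\quad
\beta=b\cosh r+a^\dagger\sinh r .
\label{EqModes}
\end{equation}
The line couples $\alpha$ to $\beta$, and so does the pump. For
\begin{equation}
G=\dot r+\frac{K}{4}\sinh 2r,
\label{EqPump}
\end{equation}
the two couplings cancel in one direction, as in cascaded and nonreciprocal systems \cite{Gardiner93,Carmichael,Metelmann}. The mode $\alpha$ then behaves exactly as a passive resonator of linewidth $\Gamma(t)=K\cosh^2r(t)$, while all amplified noise goes to $\beta$. Returning $r$ to zero and closing the coupler leaves the captured state in $a$. The whole process is a pure-loss channel, so it stores arbitrary states as well as single photons.

Left alone, $\beta$ is amplified and its photons add to $N$. The error is then $e^{-KT}/(1+N)$, which is the law of Ref.\,\cite{Shi}. We therefore damp $\beta$ at a rate $\kappa_d$, by coupling it to a lossy dump mode as in Ref.\,\cite{WangClerk}. This has no effect on $\alpha$, because the two modes commute. If $\Gamma\geq K$ throughout and $\kappa_d$ exceeds the peak value $\lambda_{\max}$ of $\Gamma-K$, the error becomes
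\begin{equation}
\epsilon\leq\exp\left[-KT-\left(1-\frac{\lambda_{\max}}{\kappa_d}\right)N\right].
\label{EqDamped}
\end{equation}
This meets Eq.\,(\ref{EqMain}) as the damping is made fast.

A frequency-conversion pump between $a$ and $b$ similarly provides any $\Gamma<K$, so the receiver can be matched to any pulse. For any set of orthonormal pulses and any target errors, the least emission $N_{\min}$ satisfies
\begin{equation}
\sum_j\ln\frac{1}{\epsilon_j}-KT\leq N_{\min}\leq\sum_j\ln\frac{1}{\epsilon_j}.
\label{EqCost}
\end{equation}
Here $N_{\min}$ is an infimum, approached with fast damping and fast pump ramps. The lower value is exact for the time-reversed pulse with any $\epsilon\leq e^{-KT}$, and for trains of such pulses. Table~\ref{TabCost} gives examples.

\begin{table}
\caption{\label{TabCost} Best passive absorption efficiency, and emitted photon number needed to reach 99.4\% and 99.99\%, for $\kappa_i=0$. Pulse amplitudes vary as $e^{\pm\kappa t/2}$. Entries for this work are $N_{\min}$, or proven bounds on it.}
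\begin{ruledtabular}
\begin{tabular}{lccc}
Pulse & Passive & 99.4\% & 99.99\%\\
\hline
Rising, $\kappa T=1$ & 63.2\% & 4.1 & 8.2\\
\quad with Ref.\,\cite{Shi} & & 60 & $3.7\times10^3$\\
Rising, $\kappa T=8$ & 99.97\% & 0 & 1.2\\
Natural decay & 73.6\% & 3.56--3.74 & 7.80--7.83
\end{tabular}
\end{ruledtabular}
\end{table}

Equation (\ref{EqMain}) also limits bandwidth. A band of width $B$ contains at least $\lfloor BT\rfloor$ orthonormal tones $e^{2\pi ijt/T}/\sqrt T$. If each is caught with error at most $\epsilon$ and $n(t)\leq\bar n$, then for long windows
\begin{equation}
B\ln(1/\epsilon)\leq K(\bar n+1).
\end{equation}
At $\bar n=\kappa_i=0$ this is the Bode--Fano limit, obtained here without assuming linearity or time invariance.

As an example, take the coupling $\kappa=1/(50\,\mathrm{ns})$ of Ref.\,\cite{Wenner} and neglect intrinsic loss. Passive absorption of 99.4\% needs a pulse of 256\,ns. With $\Gamma=5.12\kappa$, a 50\,ns rising pulse reaches the same efficiency. This takes a constant pump $G/2\pi=7.3$\,MHz, and $\kappa_d=20\kappa$ keeps both $n$ and $N$ below 5.2. A 1\% error in the pump amplitude adds $2.5\times10^{-5}$ noise photons in steady state. Idler loss at a rate $\kappa_b$ adds at most $\kappa_b/(K-\kappa_b)$ noise photons at any gain, or $1.1\times10^{-3}$ for a 45\,$\mu$s idler.

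A noisy receiver cannot do much better. With or without dark counts, the entanglement fidelity $F$ for a qubit encoded in zero and one photons obeys
\begin{equation}
1-F\geq e^{-KT-N}/34,
\label{EqNoisy}
\end{equation}
whereas our receiver has $1-F\leq3\epsilon/4$ at $\kappa_i=0$. Where Eq.\,(\ref{EqMain}) is attained, noise can therefore save at most 3.3 photons.

Intrinsic loss, however, cannot be pumped away. The ceiling $\eta\leq\rho$, familiar from passive memories \cite{Gorshkov,Wenner}, holds for every receiver without dark counts, and equals 98.4\% for the device of Ref.\,\cite{Wenner}. Our receiver approaches it for pulses of any shape and length. We also do not address the pulse imperfections that kept the measured absorption in that experiment below its ideal value.

In conclusion, we have found the least error with which a flying photon can be caught through a given coupler. A pumped resonator with a damped idler gains a factor of $e$ for each photon it emits, and no receiver without dark counts gains more. Short or naturally shaped photons can thus, in principle, be caught as well as long time-reversed ones.

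\clearpage
\setcounter{equation}{0}
\renewcommand\theequation{S\arabic{equation}}
\begin{center}
\textbf{Supplement to ``Catching Microwave Photons Faster than the Coupler Allows''}
\end{center}

\section{Limits on Capture Efficiencies}

Here we state the model and derive an operator inequality that holds for every receiver without dark counts. From it we obtain Eq.\,(\ref{EqMain}) and a finer bound that depends on the pulse shape.

\subsection{Input and Output Fields}

We use Markovian input--output theory in the Heisenberg picture \cite{GardinerCollett}. The line field $A$ and the loss field $C$ are independent, with $[A_{\rm in}(t),A_{\rm in}^\dagger(t')]=\delta(t-t')$ and likewise for $C$. They couple only to $a$, so that
\begin{equation}
A_{\rm out}=A_{\rm in}+\sqrt{\kappa(t)}\,a,\quad
C_{\rm out}=C_{\rm in}+\sqrt{\kappa_i}\,a .
\label{EqIO}
\end{equation}
The coupler follows any preset schedule $\kappa(t)\leq\kappa$. With $K(t)=\kappa(t)+\kappa_i$, we have $K(t)\leq K$ and $\kappa(t)\leq\rho K(t)$.

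Everything other than these two fields belongs to the receiver, including other baths, measurement records, and a purification of the initial state. Its dynamics are arbitrary. Besides Eq.\,(\ref{EqIO}), we use only the standard causality relations: a receiver operator at time $t$ commutes with the inputs at later times and with the outputs at earlier times.

Let $|\Psi\rangle$ be the state with no signal, which is annihilated by $A_{\rm in}(t)$ and $C_{\rm in}(t)$ on $[0,T]$. We define
\[
n(t)=\langle\Psi|a^\dagger(t)a(t)|\Psi\rangle,\quad
N=\int_0^TK(t)n(t)\,dt,
\]
and take $N$ to be finite. A photon in the normalized pulse $f$ is the state $|f\rangle=\int_0^Tf(t)A_{\rm in}^\dagger(t)|\Psi\rangle\,dt$.

Let $\Pi$ be the receiver projector for the outcome ``memory excited,'' evaluated at any time after the pulse. Generalized measurements are included by adding an ancilla. The efficiency is $\eta=\|\Pi|f\rangle\|^2$, and the absence of dark counts means $\Pi|\Psi\rangle=0$. This definition covers photon detectors as well as coherent memories.

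\subsection{One-Photon Inequality}

Define $|z(t)\rangle=\Pi a^\dagger(t)|\Psi\rangle$. Since $\Pi$ commutes with the outputs and annihilates $|\Psi\rangle$, we have $\Pi A_{\rm out}^\dagger(t)|\Psi\rangle=0$, and likewise for $C$. Equation (\ref{EqIO}) then gives
\begin{align}
\Pi A_{\rm in}^\dagger(t)|\Psi\rangle&=-\sqrt{\kappa(t)}\,|z(t)\rangle,\nonumber\\
\Pi C_{\rm in}^\dagger(t)|\Psi\rangle&=-\sqrt{\kappa_i}\,|z(t)\rangle .
\label{EqZ}
\end{align}

The projector onto states with one photon arriving in either field after time $t$ is
\[
Q(t)=\int_t^T\!\left(A_{\rm in}^\dagger|\Psi\rangle\langle\Psi|A_{\rm in}
+C_{\rm in}^\dagger|\Psi\rangle\langle\Psi|C_{\rm in}\right)dt' .
\]
The vector $a^\dagger(t)|\Psi\rangle$ has squared norm $n(t)+1$. It is orthogonal to the range of $Q(t)$, because later inputs commute with $a^\dagger(t)$ and annihilate $|\Psi\rangle$. A sum of orthogonal projectors cannot exceed the identity, so
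\begin{equation}
\frac{a^\dagger(t)|\Psi\rangle\langle\Psi|a(t)}{n(t)+1}+Q(t)\leq1 .
\label{EqBessel}
\end{equation}
Multiplying by $\Pi$ on both sides and using Eq.\,(\ref{EqZ}), we find
\begin{equation}
\frac{|z(t)\rangle\langle z(t)|}{n(t)+1}\leq1-W(t),
\label{EqKey}
\end{equation}
where
\[
W(t)=\int_t^TK(t')|z(t')\rangle\langle z(t')|\,dt' .
\]
The operator $W$ satisfies $0\leq W\leq1$, and its trace is at most $KT+N$.

\subsection{Multimode Efficiencies}

Fix $0<v<1$. The operator $R=1-vW(t)$ is invertible, and Eq.\,(\ref{EqKey}) gives $|z\rangle\langle z|\leq(n+1)R$. Conjugating by $R^{-1/2}$ shows that $\langle z|R^{-1}|z\rangle\leq n+1$. Hence
\[
\frac{d}{dt}\ln\det R=vK(t)\langle z|R^{-1}|z\rangle\leq K(t)(n+1).
\]
We integrate from $0$ to $T$, where $R=1$, and let $v\to1$. By monotone convergence, the eigenvalues $w_k$ of $W(0)$ obey
\begin{equation}
-\sum_k\ln(1-w_k)\leq KT+N .
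\label{EqDet}
\end{equation}

Now let $V$ be the linear map $f\mapsto\Pi|f\rangle$, so that $\eta=(f,V^\dagger Vf)$. By Eq.\,(\ref{EqZ}),
\[
VV^\dagger=\int_0^T\kappa(t)|z\rangle\langle z|\,dt\leq\rho W(0).
\]
The operators $V^\dagger V$ and $VV^\dagger$ have the same nonzero eigenvalues. In decreasing order, these are at most $\rho w_k$ by the min--max principle. In particular, $\eta<\rho$.

The function $\phi(\eta)=-\ln(1-\eta/\rho)$ is nonnegative, increasing, and convex on $[0,\rho)$. For orthonormal pulses $f_j$, Jensen's inequality gives
\[
\sum_j\phi(\eta_j)\leq\sum_j\big(f_j,\phi(V^\dagger V)f_j\big)\leq\mathrm{Tr}\,\phi(V^\dagger V).
\]
The trace is at most $KT+N$ by Eq.\,(\ref{EqDet}), and $\phi(\eta_j)=\ln(1/\epsilon_j)$. This proves Eq.\,(\ref{EqMain}).

\subsection{Pulse Shape}

For a single pulse with $\eta>0$, let $|\chi\rangle$ be the unit vector along $\Pi|f\rangle$ and set $u(t)=1-\langle\chi|W(t)|\chi\rangle$. Then $u(T)=1$ and $\dot u=K(t)|\langle\chi|z\rangle|^2$. Equations (\ref{EqKey}) and (\ref{EqZ}) give, respectively,
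\begin{equation}
0\leq\dot u\leq K(t)(n+1)u,\quad
\sqrt{1-\epsilon}\leq\int_0^T|f|\sqrt{\dot u}\,dt .
\label{EqU}
\end{equation}
The first relation and $u(T)=1$ imply $u>0$. Writing $\Gamma=\dot u/u$, we obtain
\begin{equation}
\eta\leq\rho\left[\int_0^T|f(t)|\sqrt{\Gamma(t)}\,e^{-\frac12\int_t^T\Gamma\,dt'}dt\right]^2
\label{EqShape}
\end{equation}
for some $\Gamma(t)$ between $0$ and $K(n(t)+1)$. The squared bracket is the efficiency of a lossless passive resonator with coupling $\Gamma(t)$ and matched phase.

\section{Receiver Design}

Here we build a passive resonator of arbitrary linewidth $\Gamma(t)$ behind a coupler of fixed strength. We count the photons that it emits, match it to arbitrary pulses, and evaluate the exponential cases.

\subsection{Raising the Coupling}

Keep the coupler fully open and combine the inputs into the unit-normalized field $X=\sqrt\rho\,A_{\rm in}+\sqrt{1-\rho}\,C_{\rm in}$. For a lossless idler and the pump $H=iG(ab-a^\dagger b^\dagger)$,
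\[
\dot a=-\frac K2a-Gb^\dagger-\sqrt K\,X,\quad \dot b^\dagger=-Ga .
\]
Write $c=\cosh r$ and $s=\sinh r$. Inverting Eq.\,(\ref{EqModes}) gives $a=c\alpha-s\beta^\dagger$ and $b^\dagger=c\beta^\dagger-s\alpha$. Differentiating Eq.\,(\ref{EqModes}) then yields
\begin{align}
\dot\alpha&=-\frac{Kc^2}{2}\alpha+\left(\dot r-G+\frac{Ksc}{2}\right)\beta^\dagger-c\sqrt K\,X,\nonumber\\
\dot\beta^\dagger&=\frac{Ks^2}{2}\beta^\dagger+\left(\dot r-G-\frac{Ksc}{2}\right)\alpha-s\sqrt K\,X .
\label{EqGeneralG}
\end{align}
The pump of Eq.\,(\ref{EqPump}) removes $\beta^\dagger$ from the first line.

We next add a vacuum bath $Y$ with jump operator $\sqrt{\kappa_d}\,\beta(t)$. Since $\alpha$ commutes with $\beta$ and $\beta^\dagger$, only the second line changes. With $\Gamma=Kc^2$ and $\lambda=\Gamma-K=Ks^2$,
\begin{align}
\dot\alpha&=-\frac\Gamma2\alpha-\sqrt\Gamma\,X,\label{EqAlpha}\\
\dot\beta^\dagger&=\frac{\lambda-\kappa_d}{2}\beta^\dagger-\sqrt\lambda\,(X+\sqrt\Gamma\,\alpha)-\sqrt{\kappa_d}\,Y^\dagger .
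\label{EqBeta}
\end{align}
Equation (\ref{EqAlpha}) is that of a passive resonator, with no approximation beyond the model. We may also detune $\alpha$, or couple it passively to empty storage modes. Such terms commute with $\beta$ and leave Eq.\,(\ref{EqBeta}) unchanged.

The receiver starts with $\alpha$ and $\beta$ in vacuum, as obtained by ramping $r$ up from zero just before the pulse. After the pulse, $r$ is ramped back and the coupler is closed. Equations (\ref{EqAlpha}) and (\ref{EqBeta}) hold during the ramps, whose effect vanishes with their duration. At all times $\alpha$ is a linear combination of annihilation operators of empty modes. Thus $\alpha|\Psi\rangle=0$, and there are no dark counts.

\subsection{Lowering the Coupling}

For $\Gamma<K$, we throttle the resonator by frequency conversion, as is usual in passive memories \cite{Gorshkov,Flurin}. Unlike weakening the coupler, this preserves the ratio $\rho$. Take $H=iG(a^\dagger b-ab^\dagger)$, so that $\dot a=-Ka/2+Gb-\sqrt K\,X$ and $\dot b=-Ga$, and define
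\[
\alpha=a\cos\theta+b\sin\theta,\quad \beta=b\cos\theta-a\sin\theta .
\]
The coefficient of $\beta$ in $\dot\alpha$ is $\dot\theta+G+(K/4)\sin2\theta$. Choosing $G$ to cancel it gives Eq.\,(\ref{EqAlpha}) with $\Gamma=K\cos^2\theta$. With $\lambda'=K-\Gamma$ and the same damping,
\begin{equation}
\dot\beta=-\frac{\lambda'+\kappa_d}{2}\beta+\sqrt{\lambda'}\,(X+\sqrt\Gamma\,\alpha)-\sqrt{\kappa_d}\,Y .
\label{EqBetaLow}
\end{equation}
The two cases join at $\Gamma=K$, where $\alpha=a$ and $\beta=b$.

We take the controls to be smooth between finitely many switching times. Other bounded schedules are treated as limits. This is harmless, because the solution of a passive linear system on a finite window depends continuously on its coupling amplitudes in $L^2$, as does the integral in Eq.\,(\ref{EqNLimit}) below.

\subsection{Emitted Photons}

Let $\mu=\langle\Psi|\beta^\dagger\beta|\Psi\rangle$. Applying Eq.\,(\ref{EqBeta}) to $|\Psi\rangle$ removes the terms in $X$ and $\alpha$. The squared norm $\mu+1$ of $\beta^\dagger|\Psi\rangle$ therefore changes at the rate $(\lambda-\kappa_d)(\mu+1)+\kappa_d$. Since $a|\Psi\rangle=-s\beta^\dagger|\Psi\rangle$, for $\Gamma\geq K$ we have
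\begin{equation}
\dot\mu=\lambda(\mu+1)-\kappa_d\mu,\quad Kn=\lambda(\mu+1).
\label{EqMu}
\end{equation}
For $\Gamma<K$, Eq.\,(\ref{EqBetaLow}) gives $\dot\mu=-(\lambda'+\kappa_d)\mu$ and $Kn=\lambda'\mu$.

Suppose that $\kappa_d>\lambda_{\max}$. Then $\mu$ never exceeds
\[
\bar\mu=\frac{\lambda_{\max}}{\kappa_d-\lambda_{\max}} .
\]
An interval with $\Gamma\geq K$ contributes between $\int\lambda\,dt$ and $(1+\bar\mu)\int\lambda\,dt$ to $N$. An interval with $\Gamma<K$ contributes at most $\bar\mu$, because there $Kn\leq-\dot\mu$. Hence, as $\kappa_d\to\infty$,
\begin{equation}
N\to\int_0^T\max(\Gamma-K,0)\,dt .
\label{EqNLimit}
\end{equation}

In the same limit, $n\to\max(\Gamma/K-1,0)$ uniformly. With a detuning that follows the phase of $f$, Eq.\,(\ref{EqAlpha}) gives exactly the right side of Eq.\,(\ref{EqShape}). Under a cap $n\leq\bar n$, the supremum of that expression over $\Gamma\leq K(\bar n+1)$ is therefore the exact optimum for every pulse shape.

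\subsection{Arbitrary Pulses}

We now choose $\Gamma(t)$. For one pulse the schedule is the known reflection-cancelling one \cite{Korotkov,Nurdin,Sete}, and passive absorbers for several pulses appear in Ref.\,\cite{Kiilerich}. The following form makes the cost explicit.

Let $\mathbf f$ be the column of $M$ bounded orthonormal pulses. Let $D$ be diagonal with entries $D_j=\epsilon_j/(1-\epsilon_j)$, and set $S(t)=D+\int_0^t\mathbf f^*\mathbf f^{\mathsf T}dt'$. Given $M$ empty modes $\mathbf m(0)$, consider
\[
\mathbf m(t)=S^{-1/2}\left[D^{1/2}\mathbf m(0)-\int_0^t\mathbf f^*X\,dt'\right].
\]
These obey $\dot{\mathbf m}=L\mathbf m-\mathbf l X$, where $L=(dS^{-1/2}/dt)S^{1/2}$ and $\mathbf l=S^{-1/2}\mathbf f^*$. Differentiating $S^{-1/2}SS^{-1/2}=1$ gives $L+L^\dagger=-\mathbf l\mathbf l^\dagger$. Thus $L=-i\Omega-\mathbf l\mathbf l^\dagger/2$ with $\Omega$ Hermitian.

This is a passive network in which the single mode $\mathbf l^\dagger\mathbf m/|\mathbf l|$ couples to $X$, at the rate
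\[
\Gamma=|\mathbf l|^2=\mathrm{Tr}(S^{-1}\dot S)=\frac{d}{dt}\ln\det S .
\]
A time-dependent unitary change of basis holds this mode fixed and adds only passive couplings. We identify it with $\alpha$.

By orthonormality, $S(T)=D+1$, so
\[
m_j(T)=\sqrt{\epsilon_j}\,m_j(0)-\sqrt{1-\epsilon_j}\int_0^Tf_j^*X\,dt .
\]
Each pulse is stored in its own mode, through a pure-loss channel of efficiency $\rho(1-\epsilon_j)$. Moreover,
\begin{equation}
\int_0^T\Gamma\,dt=\sum_j\ln\frac{1+D_j}{D_j}=\sum_j\ln\frac1{\epsilon_j}.
\label{EqArea}
\end{equation}
Equations (\ref{EqNLimit}) and (\ref{EqArea}) prove the upper bound in Eq.\,(\ref{EqCost}). They also show that the lower bound, which is Eq.\,(\ref{EqMain}), is exact whenever $\Gamma\geq K$ throughout.

In that case, for one pulse, $\epsilon=\exp(-KT-\int\lambda\,dt)$. Combining this with $N\leq(1+\bar\mu)\int\lambda\,dt$ gives Eq.\,(\ref{EqDamped}). Without damping, Eq.\,(\ref{EqMu}) gives $N=\mu(T)=\exp(\int\lambda\,dt)-1$, and so $\epsilon=e^{-KT}/(1+N)$.

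For comparison, the protocol of Ref.\,\cite{Shi} raises a lossless efficiency $\eta_0$ to $\eta_0g/(\eta_0g+1-\eta_0)$ using a squeezer of gain $g$. Its probe holds $g-1$ photons, of which $N=\eta_0(g-1)$ escape. Its error is thus $(1-\eta_0)/(1+N)$, with $1-\eta_0=e^{-\kappa T}$ for the time-reversed pulse.

\subsection{Exponential Pulses}

For a rising pulse $f\propto e^{\gamma t/2}$ with $\gamma\geq K$, the schedule is
\[
\Gamma(t)=\frac{\gamma e^{\gamma t}}{e^{\gamma t}-1+D(e^{\gamma T}-1)} .
\]
If $\epsilon\leq e^{-\gamma T}$, then $D(e^{\gamma T}-1)\leq1$ and $\Gamma\geq\gamma\geq K$. Equation (\ref{EqMain}) is therefore tight, and $\gamma=K$ is the time-reversed pulse. For such pulses in consecutive time bins, $S$ is diagonal and the same holds bin by bin. For $\epsilon=e^{-\gamma T}$, the linewidth $\Gamma=\gamma$ and the pump are constant, as in the example of the main text.

The natural pulse is $f=\sqrt K e^{-Kt/2}$ with $T\to\infty$. Here
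\[
\Gamma(t)=\frac{Ke^{-Kt}}{1+D-e^{-Kt}},
\]
which for $D<1$ exceeds $K$ until $e^{-Kt}=(1+D)/2$. Equation (\ref{EqNLimit}) evaluates to $\ln[(1+D)^2/4D]$, which is the upper bound in
\begin{equation}
\ln\frac{1-2\sqrt\epsilon}{4\epsilon}\leq N_{\min}\leq\ln\frac{1}{4\epsilon(1-\epsilon)},\quad\epsilon<\frac14 .
\label{EqNatural}
\end{equation}

For the lower bound, we apply the Cauchy--Schwarz inequality to Eq.\,(\ref{EqU}). Over the whole pulse it gives $u(0)\leq\epsilon$. Half of the pulse has arrived by $t_h=(\ln2)/K$, and splitting the integral there gives
\[
\sqrt{1-\epsilon}\leq\sqrt{u_h/2}+\sqrt{(1-u_h)/2},
\]
where $u_h=u(t_h)$. Squaring yields $u_h(1-u_h)\geq(1/2-\epsilon)^2$, so $u_h\geq1/2-\sqrt\epsilon$. The first part of Eq.\,(\ref{EqU}) gives $\ln[u_h/u(0)]\leq\ln2+N$, which completes the proof of Eq.\,(\ref{EqNatural}).

Finally, we bound passive receivers, for which $\dot u\leq Ku$. Let $\nu=Kte^{1-Kt}$ for $t<1/K$ and $\nu=1$ afterwards, and set $w=\nu+\dot\nu/K$. Since $\dot\nu\geq0$,
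\[
\int w\dot u\,dt\leq\int(\nu\dot u+\dot\nu u)\,dt=1 .
\]
Here $w=e^{1-Kt}$ before $t=1/K$ and $w=1$ afterwards. The Cauchy--Schwarz inequality in Eq.\,(\ref{EqU}) now gives
\[
1-\epsilon\leq\int\frac{|f|^2}{w}\,dt=\frac1e+\frac1e=73.6\% .
\]
For $\kappa_i=0$, the two-stage schedule of Ref.\,\cite{Chatterjee} attains this value. It stores $1/e$ at full coupling by $t=1/K$ and then absorbs the remaining $1/e$ without reflection.

\section{Error Analysis}

Here we remove the assumption of no dark counts from the single-pulse bound. We then calculate the noise that idler loss and a miscalibrated pump add to our receiver.

\subsection{Dark Counts}

Let $\sigma=|0\rangle\langle1|$ act on the memory at readout. Let $p>0$ be the probability that the memory is not in $|0\rangle$ when there is no signal; the case $p=0$ follows by continuity of the estimates. The transferred coherence is $q=\langle\Psi|\sigma|f\rangle$.

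Define $y(t)=\langle\Psi|[\sigma,a^\dagger(t)]|\Psi\rangle$. Because $\langle\Psi|A_{\rm in}^\dagger=0$ and $\sigma$ commutes with the outputs, Eq.\,(\ref{EqIO}) gives
\[
\langle\Psi|\sigma A_{\rm in}^\dagger(t)|\Psi\rangle=-\sqrt{\kappa(t)}\,y(t),
\]
and likewise for $C$ with $\kappa_i$. Set $u(t)=1-\int_t^TK(t')|y|^2dt'$. The Cauchy--Schwarz inequality gives
\begin{equation}
|q|^2\leq\rho\,[1-u(0)].
\label{EqCoherence}
\end{equation}

Equation (\ref{EqBessel}) does not rely on the absence of dark counts. Evaluating it in the vector $\sigma^\dagger|\Psi\rangle$, whose norm is at most one, gives $u\geq0$ and $|\langle\sigma a^\dagger\rangle|^2\leq(n+1)u$. We also have $|\langle a^\dagger\sigma\rangle|^2\leq np$. Hence
\[
\dot u=K(t)|y|^2\leq K(t)(n+1)(\sqrt u+\sqrt p)^2 .
\]
An antiderivative of $(\sqrt u+\sqrt p)^{-2}$ is
\[
h(u)=2\ln(\sqrt u+\sqrt p)+\frac{2\sqrt p}{\sqrt u+\sqrt p} .
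\]
Integration gives $h(1)-h(u(0))\leq KT+N$, and $h(1)\geq0$. Since $e^x\leq1+(e-1)x$ on $[0,1]$, we have $e^{h(u)/2}\leq\sqrt u+e\sqrt p$. With Eq.\,(\ref{EqCoherence}), it follows that
\begin{equation}
\sqrt{1-|q|^2/\rho}+e\sqrt p\geq e^{-(KT+N)/2}.
\label{EqRobust}
\end{equation}

Let $P\leq1$ be the probability of finding $|1\rangle$ when a photon is sent. The entanglement fidelity is $F=(1-p+P+2\,\mathrm{Re}\,q)/4$, so
\[
1-F\geq\frac{p+2(1-|q|)}{4}\geq\frac{p+1-|q|^2/\rho}{4}.
\]
The square of the left side of Eq.\,(\ref{EqRobust}) is at most $(1+e^2)(p+1-|q|^2/\rho)$. As $4(1+e^2)<34$, this proves Eq.\,(\ref{EqNoisy}).

Our receiver at $\kappa_i=0$ has $p=0$, $P=1-\epsilon$, and $q=\sqrt{1-\epsilon}$ after a fixed phase correction. Thus $1-F\leq3\epsilon/4$. The two bounds differ by a factor of 25.5, which corresponds to $\ln25.5<3.3$ photons.

\subsection{Idler Loss}

Suppose that the idler decays at a rate $\kappa_b<K$ into a vacuum field $Z$ while the coupling is raised. This adds
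\[
-\frac{\kappa_b}{2}s\,(c\beta^\dagger-s\alpha)-s\sqrt{\kappa_b}\,Z^\dagger
\]
to $\dot\alpha$ in Eq.\,(\ref{EqGeneralG}). The retuned pump $G=\dot r+(K-\kappa_b)sc/2$ again removes $\beta^\dagger$, leaving
\[
\dot\alpha=-\frac{Kc^2-\kappa_bs^2}{2}\alpha-c\sqrt K\,X-s\sqrt{\kappa_b}\,Z^\dagger .
\]
The added noise $n_\alpha=\|\alpha|\Psi\rangle\|^2$ obeys
\[
\dot n_\alpha=-(Kc^2-\kappa_bs^2)\,n_\alpha+\kappa_bs^2 .
\]
Since $c>s$, the right side is negative whenever $n_\alpha>\kappa_b/(K-\kappa_b)$. The noise never exceeds this value, for any schedule $r(t)$.

\subsection{Pump Amplitude}

Take constant $r$, $\kappa_b=0$, and a pump that is too strong by a factor $1+x$, so that $G=(1+x)\sqrt{\lambda\Gamma}/2$. We apply Eq.\,(\ref{EqGeneralG}), with damping included, to $|\Psi\rangle$ and eliminate $\beta^\dagger|\Psi\rangle$. The vector $\psi=\alpha|\Psi\rangle$ obeys
\[
\ddot\psi+k_1\dot\psi+k_0\psi=\frac x2\sqrt{\lambda\Gamma\kappa_d}\;Y^\dagger|\Psi\rangle,
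\]
with $k_1=(K+\kappa_d)/2$ and $k_0=\Gamma[\kappa_d-\lambda(1+x)^2]/4$.

For $k_0>0$, this is a stable oscillator driven by white noise. Its stationary variance is the squared drive amplitude divided by $2k_0k_1$, so
\begin{equation}
n_\alpha=\frac{x^2\lambda\kappa_d}{(K+\kappa_d)\left[\kappa_d-\lambda(1+x)^2\right]} .
\end{equation}
The values $x=0.01$, $\lambda=4.12K$, and $\kappa_d=20K$ give the $2.5\times10^{-5}$ photons quoted in the main text.

\end{document}
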